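\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Ob}{\mathcal{O}_{\rm b}}
\newcommand{\Ot}{\mathcal{O}_{\otimes}}
\newcommand{\Ok}{\mathcal{O}_{\rm k}}
\newcommand{\nb}[1]{\|#1\|_{\rm b}}
\newcommand{\nt}[1]{\|#1\|_{\otimes}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\End}{End}
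\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{Existence and classification of Berezin-Toeplitz quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every closed symplectic manifold has Berezin-Toeplitz quantizations, and that up to an error $\bigo(\hbar^{3/2})$ they are classified by the unsharpness metric and a line bundle with connection. The exponent $3/2$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

A Berezin-Toeplitz quantization of a closed symplectic manifold $(M,\om)$ is a family of positive linear maps $f\mapsto T_\hbar(f)$ from functions to matrices, which respects products and brackets as $\hbar\to0$. The standard examples are built from a compatible almost complex structure $J$ and a prequantum line bundle \cite{BMS,MM,C1}. Ioos, Kazhdan and Polterovich \cite{IKP1} went in the opposite direction. From the axioms alone they extracted a Riemannian metric $G$, the \emph{unsharpness metric}, and proved that $G\geq\om(\cdot,J\cdot)$ for some $J$. They also showed that every such metric occurs when $[\om]/2\pi$ is integral, and asked for a classification of the quantizations themselves.

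In this paper we recover from the axioms the other ingredient, the line bundle with its connection. The Hamiltonian measuring the squared distance to a point $x\in M$ turns out to have an isolated simple ground state. These ground states form a line bundle $E_\hbar\to M$ of curvature $-i\om/\hbar+\bigo(1)$. Our main result, Theorem \ref{main}, says the following.
\begin{itemize}
\item Every metric $G\geq\om(\cdot,J\cdot)$ and every family of line bundles with such curvature come from a quantization. No integrality assumption on $\om$ is needed.
\item The Chern class of $E_\hbar$ classifies quantizations up to conjugation and an error $\bigo(\hbar)$. The pair $(G,E_\hbar)$ classifies them up to $\bigo(\hbar^{3/2})$.
\item This fails for every exponent larger than $3/2$. However, if the product expansion has one more term, as it does in the standard examples, then $(G,E_\hbar)$ is a complete invariant up to $\bigo(\hbar^2)$, the precision considered in \cite{IKP1}.
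\end{itemize}
In particular, the equality case of the least unsharpness principle of \cite{IKP1} is rigid: a quantization of least unsharpness is, up to $\bigo(\hbar^{3/2})$, the compression of multiplication operators to a space of sections of a line bundle. In Section \ref{sec-disc} we answer two questions of \cite{IKP1}, and we disprove and correct a conjecture of \cite{IKP2}.

Let us place this among earlier work. The classification results known to us concern the sphere and the two-torus. The $SU(2)$-equivariant quantizations of $S^2$ are classified up to $\bigo(\hbar^2)$ in \cite{IKP1}. Quantizations of $S^2$ and $\mathbb T^2$ with a second order expansion are classified up to $\bigo(\hbar)$ in \cite{IKP2}, which also has a finer result for translation invariant quantizations of $\mathbb T^2$. K\"ahler quantizations attached to different complex structures were compared by Charles \cite{C2}, and asymptotic operator representations of star products go back to Fedosov \cite{F}.

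The idea of recovering a space from ground states of a displacement Hamiltonian comes from matrix models \cite{BD,Is,IMM,St}. The Berry connection and heuristic leading order versions of \eqref{curv} and \eqref{KS} below appear there; see in particular \cite[Section 2]{St}. What we add are the spectral gap and the operator norm estimates that turn this picture into a conjugation. The existence proof adapts the kernel calculus of Ma and Marinescu \cite{MM} and Charles \cite{C1}, and the diffusion construction of \cite{IKP1}. Line bundles approximating a non-integral K\"ahler class were used by Popovici \cite{Po}.

\section{Quantizations and unsharpness}\label{sec-bt}

Throughout, $(M,\om)$ is closed and connected, of dimension $2d>0$. We use the conventions $\om(\sgrad f,\cdot)=-df$ and $\{f,h\}=-\om(\sgrad f,\sgrad h)$, and put
$$\mu=\om^d/d!\,,\qquad \nu=(2\pi\hbar)^{-d}\mu\,,\qquad \ep=\sqrt\hbar\,.$$
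The parameter $\hbar$ ranges over a set $\Lambda\subset\R_{>0}$ accumulating at $0$. All assertions concern sufficiently small $\hbar$, and we usually omit it from the notation. Remainders depending linearly or bilinearly on functions or vector fields are uniform in their $C^r$-norms for some $r$.

\begin{defin}\label{def-q}
A \emph{quantization} is a family of non-zero finite-dimensional Hilbert spaces $H$ and linear maps $T:C^\infty(M,\C)\to\End(H)$, with $T(1)=1$ and $T(\bar f)=T(f)^*$, such that for real $f,h$:
\begin{itemize}
\item[(P1)] $\|T(f)\|=\|f\|_\infty+\bigo(\hbar)$;
\item[(P2)] $[T(f),T(h)]=i\hbar\,T(\{f,h\})+\bigo(\hbar^2)$;
\item[(P3)] $T(f)T(h)=T(fh+\hbar\,c(f,h))+\bigo(\hbar^2)$ for a bi-differential operator $c$.
\end{itemize}
It is \emph{regular} if the remainder in (P3) equals $\hbar^2T(c_2(f,h))+\bigo(\hbar^3)$ for a bi-differential operator $c_2$. It is a \emph{Berezin-Toeplitz quantization} if $T$ is surjective and $T(f)=\int f(x)F_xR(x)\,d\nu(x)$, with $F_x\geq0$, $\tr F_x=1$ and $R\geq 0$, where, uniformly on $M$,
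\begin{itemize}
\item[(P4)] the function $R$ is smooth and $R=1+\bigo(\hbar)$;
\item[(P5)] the function $\cB f(x):=\tr(T(f)F_x)$ is smooth and $\cB f=f+\bigo(\hbar)$.
\end{itemize}
\end{defin}

The last notion is that of \cite[Definition 2.6]{IKP1}. The geometric quantizations of \cite{IKP2} are regular quantizations.

\begin{defin}
Quantizations $T,T'$ are \emph{equivalent to order $\sigma$} if there are unitaries $V:H\to H'$ with $T'(f)V-VT(f)=\bigo(\hbar^\sigma)$ for each $f$.
\end{defin}

Order $1$ is the semi-classical equivalence of \cite{IKP2}, and order $2$ is the equivalence of \cite{IKP1}. We use two facts from \cite{IKP1}. First, for any quantization there is a real differential operator $a$ with $a(1)=0$ and
$$c(f,h)=\tfrac i2\{f,h\}+a(fh)-f\,a(h)-h\,a(f)\,;$$
see \cite[Section 3]{IKP1}, where only (P1)--(P3) are used for this. Hence $Q(f):=T(f+\hbar\,af)$ satisfies
\begin{equation}\label{weyl}
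Q(f)Q(h)=Q\big(fh+\tfrac{i\hbar}2\{f,h\}\big)+\bigo(\hbar^2)\,.
\end{equation}
If $T$ is regular, so is $Q$. The second fact is the main theorem of that paper.

\begin{thm}[{\cite[Theorem 4.1]{IKP1}}]\label{ikp}
For a Berezin-Toeplitz quantization, the symmetric part of $c$ is $-\frac12G(\sgrad f,\sgrad h)$, where $G$ is a Riemannian metric with $G\geq\om(\cdot,J\cdot)$ for some compatible $J$. The volume of $G$ is at least $\mu(M)$, with equality exactly when $G=\om(\cdot,J\cdot)$. If $[\om]/2\pi$ is integral, every metric of this form occurs.
\end{thm}

For a Berezin-Toeplitz quantization we always take $a=a_G$, where
$$\int (a_Gf)\,h\,d\mu=\frac14\int G(\sgrad f,\sgrad h)\,d\mu\,.$$
By (P1) and (P3), equivalence to an order $\sigma>1$ forces $G=G'$. If $G=G'$ and $\sigma\leq2$, or if $\sigma=1$, then $T,T'$ are equivalent to order $\sigma$ if and only if $Q,Q'$ are.

\section{The classification theorem}\label{sec-main}

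Fix a compatible $J$, and put $g=\om(\cdot,J\cdot)$. Then $a_g=\Delta/4$, where $\Delta\geq0$ is the Laplacian of $g$. By Nash's theorem we may fix an isometric embedding $(M,g)\subset\R^m$, with coordinate functions $y_1,\dots,y_m$. Given a quantization and $x\in\R^m$, put
$$X_j=Q(y_j)\,,\qquad Y_{j,x}=\ep^{-1}(X_j-x_j)\,,\qquad N_x=\frac12\sum_jY_{j,x}^2\,.$$
For $x\in M$, let $P_x$ be the spectral projector of $N_x$ for the interval $[0,\frac{d+1}2]$. Lemma \ref{gap} will show that $P_x$ is smooth in $x$. Its ranges form the \emph{ground state bundle} $E\subset M\times H$, which has the unitary connection $\nabla=P\circ d$.

A family of Hermitian bundles with unitary connections is \emph{admissible} if the curvature is $-i\om/\hbar+\bigo(1)$ in the uniform norm. For two bundles with connection, set
$$\dist(E,E')=\inf_u\|\nabla u\|_\infty\in[0,\infty]\,,$$
where $u:E\to E'$ runs over smooth unitary bundle isomorphisms.

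\begin{thm}\label{main}
Let $(M,\om)$ be any closed connected symplectic manifold. Let $T,T'$ denote Berezin-Toeplitz quantizations with the same $\Lambda$, unsharpness metrics $G,G'$ and ground state bundles $E,E'$.
\begin{itemize}
\item[\textup{(I)}] $E$ is an admissible family of line bundles. For small $\hbar$, the class $c_1(E_\hbar)\in H^2(M,\Z)$ depends neither on $J$ nor on the embedding.
\item[\textup{(II)}] $T$ and $T'$ are equivalent to order $1$ if and only if $c_1(E_\hbar)=c_1(E'_\hbar)$ for all small $\hbar$.
\item[\textup{(III)}] Let $0<s\leq\frac12$. Then $T$ and $T'$ are equivalent to order $1+s$ if and only if
$$G=G'\quad\text{and}\quad\dist(E,E')=\bigo(\hbar^s)\,.$$
If both are regular, the same holds for $0<s\leq1$.
\item[\textup{(IV)}] For every metric $G\geq g$ and every admissible family $L$ of line bundles, there is a Berezin-Toeplitz quantization $T^{L,G}$ with unsharpness metric $G$ and $\dist(E,L)=\bigo(\hbar^{1/2})$.
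\item[\textup{(V)}] Let $\frac12<s\leq1$ and $T=T^{L,g}$. There is a Berezin-Toeplitz quantization $T'$ on the same Hilbert spaces, with
$$G'=g\,,\qquad R'=R+\bigo(\hbar^2)\,,\qquad\dist(E,E')=\bigo(\hbar^s)\,,$$
which is not equivalent to order $1+s$ to $T$, nor to any other $T^{L',g}$.
\end{itemize}
\end{thm}

Admissible families of line bundles exist for every $\om$ and every $\Lambda$. Indeed, choose integral classes $c_\hbar$ at bounded distance from $[\om]/2\pi\hbar$, and let $\beta_\hbar$ be the harmonic representative of $2\pi c_\hbar-[\om]/\hbar$. There is a line bundle with Chern class $c_\hbar$ and curvature $-i(\om/\hbar+\beta_\hbar)$. Combining this with Theorem \ref{ikp}, we get the following.

\begin{cor}
On any closed connected symplectic manifold and for any $\Lambda$, the unsharpness metrics are exactly the metrics $G$ with $G\geq\om(\cdot,J\cdot)$ for some compatible $J$. For such $G$ and $J$, the map $T\mapsto E$ is a bijection from Berezin-Toeplitz quantizations with metric $G$, modulo equivalence to order $3/2$, onto admissible families of line bundles, modulo $\dist=\bigo(\hbar^{1/2})$.
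\end{cor}

Items (I)--(III) are proved in Sections \ref{sec-E}--\ref{sec-reg}, item (IV) in Section \ref{sec-ex}, and item (V) in Section \ref{sec-sharp}.

\section{The ground state bundle}\label{sec-E}

In this section $T$ is any quantization. We regard $f\in C^\infty(M\times M,\C)$ as a family of functions $f_x=f(x,\cdot)$, and write $Q(f)$ for the family $x\mapsto Q(f_x)$. Brackets act on the second variable $y$, while $\partial_v$, for a vector field $v$, acts on $x$. The functions $\ell_j=y_j-x_j$ generate the ideal $I$ of functions vanishing on the diagonal, and $I^k$ consists of those vanishing to order $k$. With $q=\frac12\sum\ell_j^2$, we have
\begin{equation}\label{basic}
\begin{gathered}
\ep Y_j=Q(\ell_j)\,,\qquad\hbar N=Q(q)+\bigo(\hbar^2)\,,\qquad\hbar\,\partial_vN=Q(\partial_vq)\,,\\
[N,Y_j]=\tfrac12\textstyle\sum_l(Y_l\Gamma_{lj}+\Gamma_{lj}Y_l)\,,
\end{gathered}
\end{equation}
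where $\Gamma_{lj}=[Y_l,Y_j]=\bigo(1)$ does not depend on $x$.

\subsection{Two norms}

We will integrate families of operators against $\nu$, whose mass is of order $\hbar^{-d}$, so pointwise bounds do not suffice. Besides $\|A\|_\infty=\sup_x\|A_x\|$, we use for continuous families the norms
$$\nt A=\inf\sum_i\|\phi_i\|_\infty\|A_i\|\,,\qquad
\nb B=\|B\|_\infty+\Big\|\int B_xB_x^*\,d\nu\Big\|^{1/2}.$$
The infimum is over finite decompositions $A_x=\sum\phi_i(x)A_i$ with $\phi_i\in C(M,\C)$. We write $\Ot$ and $\Ob$ for bounds in these norms. The first norm is submultiplicative and invariant under adjoints. By the triangle and Cauchy-Schwarz inequalities,
\begin{equation}\label{CS}
\begin{gathered}
\nb{ABS}\leq\nt A\nb B\|S\|_\infty\,,\\
\Big\|\int B'SB^*d\nu\Big\|\leq\nb{B'}\|S\|_\infty\nb B\,.
\end{gathered}
\end{equation}
A partition of unity and Fourier series give $\nt A\leq C\|A\|_{C^{2d+1}}$, with $C$ independent of $H$. Hence $Q(f)=\Ot(1)$ for every family $f$, and \eqref{weyl} holds for families with remainder $\Ot(\hbar^2)$.

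The next lemma is a form of the diamagnetic inequality and of Bismut's gradient estimate.

\begin{lemma}\label{heat}
There is $t_0>0$ such that, for $0<t\leq t_0$ and uniformly in $\hbar$,
$$\nt{e^{-tN}}\leq1\,,\qquad\nt{e^{-tN}Y_j}=\nt{Y_je^{-tN}}\leq2t^{-1/2}\,,\qquad\nb{e^{-tN}}\leq C_t\,.$$
\end{lemma}

\begin{proof}
The operator $e^{-tY_j^2/2}$ is the average of $e^{ikY_j}$ over a Gaussian $k$ of variance $t$. So each Trotter approximation to $e^{-tN_x}$ is the expectation of $e^{-i\langle k,x\rangle/\ep}W$, where $k\in\R^m$ has the Gaussian density $\gamma_t$ of variance $t$, and $W$ is a random unitary not depending on $x$. Conditioning on $k$ and taking a weak-$*$ limit, we get
\begin{equation}\label{FK}
e^{-tN_x}=\int_{\R^m}e^{-i\langle k,x\rangle/\ep}\,W_t(k)\gamma_t(k)\,dk\,,\qquad\|W_t(k)\|\leq1\,.
\end{equation}
This gives the first bound, and also $\nt{\ep\,\partial_{x_j}e^{-tN}}\leq\sqrt t$.

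By Duhamel's formula, $\ep\,\partial_{x_j}e^{-tN}=\int_0^t\Xi(s)\,ds$ with $\Xi(s)=e^{-(t-s)N}Y_je^{-sN}$. Let $\kappa<\infty$ be the supremum of $\sqrt t\,\nt{e^{-tN}Y_j}$ over $j$ and $t\leq t_0$. By \eqref{basic},
$$\nt{\Xi'(s)}=\nt{e^{-(t-s)N}[N,Y_j]e^{-sN}}\leq C\kappa\big(s^{-1/2}+(t-s)^{-1/2}\big)\,.$$
Thus $t\nt{\Xi(0)}\leq\sqrt t+C\kappa t^{3/2}$, so $\kappa\leq1+Ct_0\kappa$. For small $t_0$ we get $\kappa\leq2$.

For a unit vector $\psi$, formula \eqref{FK} and Plancherel's theorem bound the function $\Psi(\zeta)=e^{-tN_{\ep\zeta}}\psi$ in the Sobolev space $W^{m,2}(\R^m,H)$ by $C_t$. So the sum of $\sup\|\Psi\|^2$ over the unit cubes of a grid is at most $C_t$. The part of $M$ in a cube of side $\ep$ has bounded $\nu$-measure. Hence $\int_M\|e^{-tN_x}\psi\|^2d\nu\leq C_t$.
\end{proof}

\subsection{The spectral gap}

Put $\cD f=i\{q,f\}$. This derivation preserves each $I^k$. On $I/I^2$ it acts by $+1$ on $(1,0)$-forms and by $-1$ on $(0,1)$-forms. Therefore $\prod_{n=-2}^2(\cD-n)$ maps $I$ to $I^3$. Say that $f\in I$ has \emph{weight} $n$ if $\cD f-nf\in I^3$. Lagrange interpolation polynomials in $\cD$ split any $f\in I$ into components $f_{(n)}$ of weights $n=-2,\dots,2$. Components of even weight lie in $I^2$, and complex conjugation reverses weights.

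Let $w_j=(\ell_j)_{(-1)}$. Then $\ell_j=w_j+\bar w_j$ modulo $I^2$. Modulo $I^3$, a function of weight $0$ has the form $\sum\phi_{jl}(x)\bar w_jw_l$, and $q=\sum\bar w_jw_j$. On the diagonal, $\sum\{\bar w_j,w_j\}=i\,d$.

Write $[X_j,Q(f)]=i\hbar Q(\{\ell_j,f\})+2\hbar^2S_j$, so that $S_j=\Ot(1)$. By \eqref{weyl},
\begin{equation}\label{comm}
[N,Q(f)]=Q(\cD f)+\ep^3\sum_j(Y_jS_j+S_jY_j)+\Ot(\ep^4)\,.
\end{equation}
As $\ep Y_j=\Ot(1)$, the last two terms are $\Ot(\ep^2)$.

\begin{lemma}\label{gap}
\textup{(a)} For $x\in M$, the spectrum of $N_x$ lies in
$$[\tfrac d2-C\ep,\tfrac d2+C\ep]\cup(\tfrac d2+\tfrac34,\infty)\,.$$
\textup{(b)} The bundle $E$ is non-zero. If $A\in\End(H)$ is Hermitian, $A=\bigo(1)$ and $[A,Q(f)]=\bigo(\hbar)$, then $\|A\|\leq\sup_x\|P_xAP_x\|+o(1)$.
\end{lemma}

\begin{proof}
Clearly $\|Y_j\psi\|^2\leq2\langle N\psi,\psi\rangle$. The identity
$$\sum_j\|Y_jY_l\psi\|^2=2\langle N\psi,Y_l^2\psi\rangle+2\langle[N,Y_l]\psi,Y_l\psi\rangle$$
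and \eqref{basic} give
\begin{equation}\label{ell}
\|Y_jY_l\psi\|\leq C\|(N+1)\psi\|\,.
\end{equation}
Writing $f$ in terms of the generators $\ell_j$, we deduce that
$$\|Q(f)\psi\|\leq C\ep^k\|(N+1)^{k/2}\psi\|\qquad(f\in I^k,\ k=1,2)\,.$$
Let $\psi$ be a unit vector with $\langle N\psi,\psi\rangle=\bigo(1)$, and put $\vartheta=\ep\|(N+1)\psi\|$. For $f=\sum\ell_jf_j$ with $f_j\in I^2$, formula \eqref{weyl} now gives $\langle Q(f)\psi,\psi\rangle=\bigo(\hbar\vartheta)$. With $Z_j=\ep^{-1}Q(w_j)$, formulas \eqref{weyl} and \eqref{comm} therefore yield
\begin{align}
\langle N\psi,\psi\rangle&=\tfrac d2+\textstyle\sum_j\|Z_j\psi\|^2+\bigo(\vartheta)\,,\label{G1}\\
[N,Z_j]\psi&=-Z_j\psi+\bigo(\vartheta)\,.\label{G2}
\end{align}

(a) Let $N\psi=\lambda\psi$ with $\lambda\leq\frac d2+\frac34$. By \eqref{G1}, $\lambda\geq\frac d2-C\ep$, so $N\geq\frac d2-C\ep$. By \eqref{G2}, $(N-\lambda+1)Z_j\psi=\bigo(\ep)$, whence $Z_j\psi=\bigo(\ep)$. Then \eqref{G1} gives $\lambda=\frac d2+\bigo(\ep)$.

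(b) It suffices to find, for each eigenvalue $\alpha$ of $A$, a point $x\in M$ and a unit vector $\phi\in E_x$ with $(A-\alpha)\phi=o(1)$. The case $A=0$ then shows that $E\neq0$. We may assume that $\alpha=0$. Let $\psi\in\ker A$ be a unit vector, fix a non-zero $\chi\in C_c^\infty(\R^m)$, and put $\Psi(k)=\chi(k)e^{i\langle k,X\rangle/\ep}\psi$. The commutator bounds give
$$(-i\partial_{k_j}-X_j/\ep)\Psi=\bigo(1)\,,\qquad A\Psi=\bigo(\ep)\,.$$
By Plancherel's theorem, there is $x\in\R^m$ for which the lowest eigenvalue of $\tilde N_x=N_x+\ep^{-1/2}A^2$ is $\bigo(1)$. Such an $x$ is bounded, since the $X_j$ are. By (P1), applied to $\max_M q_x-q_x$, we have $\hbar N_x\geq\min_Mq_x-\bigo(\hbar)$. So $x$ is within $\bigo(\ep)$ of $M$, and we may move it to $M$.

Let $\phi$ be a unit ground state of $\tilde N_x$. Then $\langle N\phi,\phi\rangle=\bigo(1)$, $A\phi=\bigo(\ep^{1/4})$ and $\ep\|(N+1)\phi\|=\bigo(\ep^{1/2})$. By minimality and \eqref{G2},
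$$0\leq\langle[\tilde N,Z_j]\phi,Z_j\phi\rangle\leq-\|Z_j\phi\|^2+C\ep^{1/2}\|Z_j\phi\|\,.$$
So $\langle N\phi,\phi\rangle=\frac d2+o(1)$ by \eqref{G1}, and $\phi=P_x\phi+o(1)$ by (a).
\end{proof}

\begin{lemma}\label{apriori}
\textup{(a)} For any family $B$, we have $\nb{Y_jB}\leq C(\nb B+\nb{NB})$.

\textup{(b)} Let $n\in\{0,-1,-2\}$. If $B=BP$ and $[N,B]=nB+B_0+\sum_jY_jB_j$, then
$$\nb B\leq C\Big(\sum_{j\geq0}\nb{B_j}+\|PB\|_\infty\Big)\,,$$
and the last term can be omitted when $n<0$.
\end{lemma}

\begin{proof}
We use the identity $B=e^{-tN}B+\int_0^te^{-sN}NB\,ds$ with Lemma \ref{heat}. Multiplying it by $Y_j$ gives (a). In (b) we have $BN=B(\frac d2+\bigo(\ep))$, so the identity gives
$$\nb B\leq C_t\|B\|_\infty+Ct\nb B+C\textstyle\sum\nb{B_j}\,.$$
For a small fixed $t$ the middle term is absorbed. To bound $\|B\|_\infty$, let $S=N-\frac d2-n$ if $n<0$, and $S=N-\frac d2+P$ if $n=0$. By the gap, $S^{-1}$ and $S^{-1}Y_j$ are bounded. Finally, $SB$ equals $B\,\bigo(\ep)+B_0+\sum Y_jB_j$, plus $PB$ when $n=0$.
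\end{proof}

\subsection{The connection}

For a real vector field $v$, define the real function
$$h_v=-i\sum_{n\neq0}\frac1n(\partial_vq)_{(n)}\in I\,.$$
It is linear in $v$ over functions of $x$. Modulo $I^2$ it equals $i\sum v_j(\bar w_j-w_j)$, so that $\sgrad h_v=v$ on the diagonal.

\begin{prop}\label{module}
\textup{(a)} If $f\in I^k$ and $0\leq k\leq3$, then $Q(f)P=\Ob(\ep^k)$.

\textup{(b)} If $f$ has negative weight, then $Q(f)P=\Ob(\ep^3)$. If $f$ has weight $0$, then $Q(f)P=\hbar\phi P+\Ob(\ep^3)$ for some $\phi\in C^\infty(M,\C)$.

\textup{(c)} We have
\begin{equation}\label{KS}
i\hbar(\partial_vP)P=Q(h_v)P+B_v\,,\qquad B_v=\Ob(\ep^3)\,.
\end{equation}

\textup{(d)} The family $E$ is admissible.
\end{prop}

\begin{proof}
(a) Since $P=e^{-t_0N}(e^{t_0N}P)$, we have $P=\Ob(1)$, which gives the case $k=0$. Assume the claim for all orders up to $k\leq2$, and let $f\in I^k$ and $B=Q(f)P$. By \eqref{comm}, $NB=BN+Q(\cD f)P+\Ob(\ep^2)=\Ob(\ep^k)$. So $Y_jB=\Ob(\ep^k)$ by Lemma \ref{apriori}(a). As $\{\ell_j,f\}\in I^{\max(k-1,0)}$,
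$$Q(\ell_jf)P=\ep Y_jB-\tfrac{i\hbar}2Q(\{\ell_j,f\})P+\Ob(\ep^4)=\Ob(\ep^{k+1})\,.$$

(b) Let $f$ have weight $n$. By \eqref{comm} and (a),
\begin{equation}\label{wt}
[N,Q(f)]P=nQ(f)P+\Ob(\ep^3)+\textstyle\sum_jY_j\,\Ob(\ep^3)\,.
\end{equation}
For $n<0$ apply Lemma \ref{apriori}(b). For $n=0$ use (a) and
\begin{equation}\label{wt0}
Q(\bar w_jw_l)P=Q(\bar w_j)Q(w_l)P-\tfrac{i\hbar}2Q(\{\bar w_j,w_l\})P+\Ob(\ep^4)\,.
\end{equation}
Taking adjoints in (b), we also get $PQ(f)P=\bigo(\ep^3)$ for $f$ of any non-zero weight, and $PQ(f)P=\bigo(\hbar)$ for all $f\in I$.

(c) Put $B=i\hbar(\partial_vP)P-(1-P)Q(h_v)P$, so that $PB=0$. Differentiating $[N,P]=0$ gives
\begin{equation}\label{NB}
[N,B]=-(1-P)\big(iQ(\partial_vq)+[N,Q(h_v)]\big)P\,.
\end{equation}
By \eqref{wt}, the components of non-zero weight cancel up to terms $\Ob(\ep^3)+\sum Y_j\Ob(\ep^3)$. The component of weight $0$ contributes $\Ob(\ep^3)$ by (b). The factor $1-P$ does no harm, since $P$ and $PY_j$ are $\Ob(1)$. So $B=\Ob(\ep^3)$ by Lemma \ref{apriori}(b). Finally $B_v=B-PQ(h_v)P$.

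(d) The curvature is $\Theta(v,v')=P[\partial_vP,\partial_{v'}P]P$. By (c) and (a),
\begin{equation}\label{curv}
\hbar^2\Theta(v,v')=P[Q(h_v),Q(h_{v'})]P+\bigo(\ep^4)=-i\hbar\,\om(v,v')P+\bigo(\hbar^2)\,.
\end{equation}
The last step uses $\{h_v,h_{v'}\}+\om_x(v,v')\in I$.
\end{proof}

\begin{lemma}\label{overlap}
Fix $r\geq1$. If $x,x'\in M$ are at distance $t\ep\leq r\ep$, then
$$P_{x'}P_x=e^{-t^2/4}\,\tau(x',x)P_x+\bigo(\ep)\,,$$
where $\tau$ is parallel transport in $E$ along the shortest geodesic. Moreover, with $C$ independent of $r$,
$$\Big\|\int_{\dist(x,x')>r\ep}P_{x'}P_xP_{x'}\,d\nu(x)\Big\|\leq Cr^{-2}\,.$$
\end{lemma}

\begin{proof}
Let $x(t)$ be a geodesic from $x'$ with velocity $\ep v(t)$, $|v|=1$, and let $\psi(t)\in E_{x(t)}$ be parallel of norm $1$. By Proposition \ref{module},
$$\dot\psi=\ep(\partial_vP)\psi=\ep^{-1}Q(f_t)\psi+\bigo(\ep)\,,\qquad f_t=\textstyle\sum_jv_j(t)\bar w_j(x(t),\cdot)\,.$$
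Here $P_{x'}Q(f_0)=\bigo(\ep^3)$. The function $\ep^{-1}(f_t-f_0)$ is bounded in $C^\infty$ and equals $-t/2+\bigo(\ep)$ at $x'$. Since $P_{x'}Q(f)=f(x')P_{x'}+\bigo(\ep)$, we get $P_{x'}\dot\psi=-\frac t2P_{x'}\psi+\bigo(\ep)$. This proves the first claim. For the second, note that as a family in $x$,
$$\ep^{-1}(x_j-x'_j)P_{x'}P_x=(P_{x'}Y_{j,x'})P_x-P_{x'}(Y_{j,x}P_x)=\Ob(1)\,,$$
and apply Chebyshev's inequality.
\end{proof}

\section{Intertwining operators}\label{sec-int}

Let $T,T'$ be quantizations. Objects attached to $T'$ are primed.

\begin{lemma}\label{conv}
If $A:H\to H'$ satisfies $Y'_jA-AY_j=\bigo(\eta)$, then $P'A-AP=\bigo(\eta)$. If $H=H'$ and $\|P'-P\|_\infty=o(1)$, then $\dist(E,E')\leq C\ep^{-1}\|P'-P\|_\infty$.
\end{lemma}

\begin{proof}
Put $D_j=Y'_jA-AY_j$. Integrating over the circle $|z-\frac d2|=\frac12$, we have
\begin{equation}\label{res}
P'A-AP=\frac1{4\pi i}\sum_j\oint(z-N')^{-1}(Y'_jD_j+D_jY_j)(z-N)^{-1}dz\,,
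\end{equation}
which gives the first claim. For the second, $\Phi=P'P$ is a bundle isomorphism $E\to E'$ with $\Phi^*\Phi=1+o(1)$. As $P(\partial_vP)P=0$, and likewise for $P'$,
$$\nabla_v\Phi=P'(\partial_vP')(P-P')P+(P'-P)(\partial_vP)P\,.$$
By \eqref{KS}, $\partial_vP$ and $\partial_vP'$ are $\bigo(\ep^{-1})$. Now take $u=\Phi(\Phi^*\Phi)^{-1/2}$.
\end{proof}

\begin{prop}\label{inter}
Let $u:E\to E'$ be unitary bundle isomorphisms with $\nabla u=\bigo(1)$. Then there are unitaries $V:H\to H'$ such that
\begin{equation}\label{est}
Q'(f)V-VQ(f)=\bigo\big(\hbar\|\nabla u\|_\infty+\hbar^{3/2}\big)\,.
\end{equation}
Moreover, for every quantization, $\dim H=(1+o(1))\,\nu(M)\rank E$.
\end{prop}

\begin{proof}
View $u_x=P'_xu_xP_x$ as an operator $H\to H'$, and put
$$U=\int u_x\,d\nu\,,\qquad\delta(f)=Q'(f)u-uQ(f)\,.$$
By \eqref{CS}, $U=\bigo(1)$. All integrals below are estimated by \eqref{CS} and Proposition \ref{module}. Since $\partial_vu=(\partial_vP')u+\nabla_vu+u\,\partial_vP$, formula \eqref{KS} gives
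\begin{equation}\label{du}
i\hbar\,\partial_vu=\delta(h_v)+i\hbar\nabla_vu+B'_vu-uB_v^*\,.
\end{equation}

\medskip\noindent{\sc Step 1 (Quadratic terms):} We claim that $\int\delta(f)\,d\nu=\bigo(\ep^3)$ for $f\in I^2$. This is clear for $f\in I^3$. Modulo $I^3$, the function $f$ is a finite sum of terms $\phi(x)h^2$, where $h=h_v$ and $v$ runs over a fixed finite set of vector fields. Put $\Sigma(F)=Q'(h)F+FQ(h)$, so that $\Sigma(\delta(h))=Q'(h)^2u-uQ(h)^2$. Using \eqref{weyl} and \eqref{du}, and integrating by parts, we get
\begin{equation}\label{quad}
\begin{split}
\int\phi\,\delta(h^2)\,d\nu={}&-i\hbar\int\Big(\dv(\phi v)\Sigma(u)+\phi\,Q'(\partial_vh)u+\phi\,uQ(\partial_vh)\Big)d\nu\\
&-\int\phi\,\Sigma\big(i\hbar\nabla_vu+B'_vu-uB_v^*\big)\,d\nu+\bigo(\ep^4)\,.
\end{split}
\end{equation}
Differentiating $h(x,x)=0$ shows that $\partial_vh=\om(v,v)=0$ on the diagonal. So both $h$ and $\partial_vh$ lie in $I$, and every term is $\bigo(\ep^3)$.

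\medskip\noindent{\sc Step 2 (Intertwining):} Let $f\in C^\infty(M)$ be real and $v=\sgrad f$. Then $\tilde f=f(y)-f(x)-h_v$ lies in $I^2$. As $v$ preserves $\nu$, the integral of $\partial_vu$ vanishes, and \eqref{du} gives
\begin{equation}\label{key}
Q'(f)U-UQ(f)=\int\Big(\delta(\tilde f)-i\hbar\nabla_vu-B'_vu+uB_v^*\Big)d\nu\,.
\end{equation}
By Step 1, $U$ satisfies the estimate \eqref{est}.

\medskip\noindent{\sc Step 3 (Unitarity):} Split $P'_{x'}UP_{x'}=\int(P'_{x'}P'_x)u_x(P_xP_{x'})\,d\nu(x)$ according to whether $\dist(x,x')\leq r\ep$. By Lemma \ref{overlap} and Cauchy-Schwarz, the far part has norm at most $Cr^{-2}$. By the same lemma and $\nabla u=\bigo(1)$, the near part is
$$(2\pi)^{-d}\int_{|\xi|\leq r}e^{-|\xi|^2/2}d\xi\cdot u_{x'}+\bigo(\ep)\,.$$
Letting $\ep\to0$ and then $r\to\infty$, we get $P'UP=u+o(1)$ uniformly on $M$. By Step 2 and Lemma \ref{conv}, $P'U-UP=\bigo(\ep)$. Hence $P(U^*U-1)P=o(1)$. Since $[U^*U,Q(f)]=\bigo(\hbar)$, Lemma \ref{gap}(b) gives $U^*U=1+o(1)$. Likewise $UU^*=1+o(1)$. So $V=U(U^*U)^{-1/2}$ is unitary, and the power series of $(U^*U)^{-1/2}$ shows that $V$ intertwines to the same precision as $U$.

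Finally, take $T'=T$ and $u=P$. Then $U\geq0$, so $\int P\,d\nu=1+o(1)$. Taking traces gives the dimension formula.
\end{proof}

\medskip\noindent{\sc Proof of (I):} By (P4), $\dim H=(1+o(1))\nu(M)$, so $E$ has rank one. It is admissible by Proposition \ref{module}(d). The gap in Lemma \ref{gap} is uniform along compact smooth paths of data $(J,\iota)$, where $\iota$ is the embedding, so $c_1(E)$ is constant along such paths. Two embeddings for the same $J$ are joined by $(\cos t\cdot\iota_0,\sin t\cdot\iota_1)$. Any two compatible structures lie on a smooth loop $J_t$, and a Nash embedding of $(M\times S^1,\om(\cdot,J_t\cdot)+dt^2)$ gives a path of data through both. \qed

\medskip\noindent{\sc Proof of (II):} Equivalence to order $1$ gives, after conjugation, $Y'_j-Y_j=\bigo(\ep)$. So $E\cong E'$ by Lemma \ref{conv}.

Conversely, if the Chern classes agree, then $\mathrm{Hom}(E,E')$ is trivial. Its connection is $d+i\alpha$, with $d\alpha=\bigo(1)$ by (I). Consider the Hodge decomposition of $\alpha$. The coexact part is obtained from $d\alpha$ by an operator with uniformly integrable kernel, so it is $\bigo(1)$ uniformly. A gauge transformation removes the exact part, and moves the harmonic part into a bounded fundamental domain for the lattice of forms with periods in $2\pi\Z$. So $\dist(E,E')=\bigo(1)$, and Proposition \ref{inter} applies. \qed

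\medskip\noindent{\sc Proof of (III), except for the regular case:} For any $0<s\leq1$, equivalence to order $1+s$ gives $G=G'$ and, after conjugation, $Y'_j-Y_j=\bigo(\ep\hbar^s)$. By Lemma \ref{conv}, $\dist(E,E')=\bigo(\hbar^s)$. For $s\leq\frac12$ the converse follows from Proposition \ref{inter}. \qed

\begin{rem}\label{nonpos}
The proofs of (I) and (II) used (P4) only to get $\rank E=1$, and did not use positivity, surjectivity or (P5). So (I) and (II) hold for all quantizations with $\limsup\dim H/\nu(M)<2$.
\end{rem}

\section{Regular quantizations}\label{sec-reg}

To finish the proof of (III), we show that for regular $T,T'$ the term $\hbar^{3/2}$ in \eqref{est} can be replaced by $\hbar^2$. The reason is that the errors of size $\ep^3$ are now odd in the $Y_j$, and so gain a factor $\ep$ on integration.

\medskip\noindent{\sc Step 1 (Cubic families):} By regularity, the $S_j$ in \eqref{comm} have the form $Q(s_j)+\Ot(\hbar)$. Hence
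\begin{equation}\label{comm2}
[N,Q(f)]=Q(\cD f+\hbar f^\flat)+\Ot(\ep^4)\,,\qquad f^\flat=2\textstyle\sum\ell_js_j\in I\,.
\end{equation}
The induction in Proposition \ref{module}(a) therefore goes one step further, and $Q(f)P=\Ob(\ep^4)$ for $f\in I^4$. Also $NQ(w_j)P=\Ob(\ep^3)$, so Lemma \ref{apriori}(a) gives
\begin{equation}\label{ann}
Q(f)Q(w_j)P=\Ob(\ep^4)\qquad(f\in I)\,.
\end{equation}

Call a family \emph{cubic} if it equals $Q(f_3+\hbar f_1)P+\Ob(\ep^4)$ with $f_k\in I^k$ independent of $\hbar$. By \eqref{ann} and \eqref{weyl},
$$Q(fw_j)P=-\tfrac{i\hbar}2Q(\{f,w_j\})P+\Ob(\ep^4)\qquad(f\in I^2)\,.$$
So $f_3$ can be taken to be a cubic form in the $\bar w_j$, with coefficients depending on $x$. This identity and its adjoint also give $PQ(f_3)P=\bigo(\ep^4)$. Thus a cubic family $B$ satisfies
\begin{equation}\label{cub}
PB=\Ob(\ep^4)\,,\qquad Q(f)B=\Ob(\ep^4)\quad(f\in I)\,.
\end{equation}

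\medskip\noindent{\sc Step 2 (The remainder $B_v$ is cubic):} Let $B$ be as in \eqref{NB}. By \eqref{comm2}, \eqref{wt0}, \eqref{ann} and \eqref{cub}, the family $[N,B]$ is cubic. Represent it by $f_3,f_1$, with $f_3$ a cubic form in the $\bar w_j$, and put
$$\tilde B=Q\Big(\tfrac13f_3+\hbar\big(f_1-\tfrac13f_3^\flat\big)_{(1)}\Big)P\,.$$
By \eqref{comm2} and Proposition \ref{module}, $[N,B-\tilde B]=\Ob(\ep^4)$. As $P(B-\tilde B)=\bigo(\ep^4)$, Lemma \ref{apriori}(b) shows that $B$ is cubic. Next, for $f$ of weight $n\neq0$, formulas \eqref{comm2} and \eqref{cub} give
$$nPQ(f)P=[(N-\tfrac d2)P,\,PQ(f)P]+\bigo(\ep^4)=\bigo(\ep^4)\,.$$
Hence $B_v=B-PQ(h_v)P$ is cubic, and so is $B'_v$.

\medskip\noindent{\sc Step 3 (Integrals of cubic families):} Extend \eqref{du} complex-linearly in $v$. Let $v$ be the complex vector field with $h_v=\bar w_j$ modulo $I^2$, so that $Q(h_v)^*P=\Ob(\ep^2)$. Let $f\in I^k$ with $k=0$ or $2$. Write $\equiv$ for equality of integrals up to $\bigo(\ep^{k+2})$. By \eqref{weyl}, \eqref{du}, \eqref{cub} and an integration by parts,
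\begin{align*}
Q'\big(f\bar w_j+\tfrac{i\hbar}2\{f,\bar w_j\}\big)u&\equiv Q'(f)Q'(h_v)u\equiv i\hbar\,Q'(f)\,\partial_vu\\
&\equiv-i\hbar\,Q'(\partial_vf+f\dv v)\,u\,.
\end{align*}
The case $k=0$, with Proposition \ref{module}, gives $\int Q'(f_1)u\,d\nu=\bigo(\ep^2)$ for all $f_1\in I$. For $k=2$, the functions $\{f,\bar w_j\}$ and $\partial_vf+f\dv v$ lie in $I$, so $\int Q'(f\bar w_j)u\,d\nu=\bigo(\ep^4)$. Therefore $\int B'u\,d\nu=\bigo(\ep^4)$ for every cubic family $B'$ of $T'$. By symmetry, $\int uB^*d\nu=\bigo(\ep^4)$ for every cubic family $B$ of $T$.

\medskip\noindent{\sc Step 4 (Conclusion):} Step 3 applies to the first line of \eqref{quad}, to the terms with $B_v$ and $B'_v$ in \eqref{key}, and to $\delta(f)$ for $f\in I^3$. In the second line of \eqref{quad}, the terms with $B_v$ and $B_v'$ are $\bigo(\ep^4)$ by \eqref{cub}. The remaining terms are $\bigo(\hbar\|\nabla u\|_\infty)$. So $U$, and hence $V$, intertwines up to $\bigo(\hbar\|\nabla u\|_\infty+\hbar^2)$. \qed

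\section{Construction of quantizations}\label{sec-ex}

In this section we prove (IV). Let $L$ be an admissible family of line bundles, of curvature $-i(\om/\hbar+\beta)$. We only know that $\beta$ is uniformly bounded. This suffices, because $\beta$ changes the holonomy around loops of size $\ep$ by $\bigo(\hbar)$.

\medskip\noindent{\sc Step 1 (A calculus of kernels):} Operators on $L^2(M,L;\nu)$ are described by kernels $A(y,x):L_x\to L_y$. Write $A=\Ok(\ep^j)$ if
$$|A(y,x)|\leq C_n\ep^j(1+\dist(x,y)/\ep)^{-n}\quad\text{for every }n\,.$$
For $n>2d$ the corresponding weighted supremum norms are submultiplicative and dominate the operator norm, up to constants independent of $\hbar$. Let $\tau(y,x)$ be parallel transport along the shortest geodesic, and let $\chi$ be a fixed cutoff with small support, equal to $1$ near $0$. For a smooth function $\sigma$ on $TM$ of Schwartz class along the fibres, put
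$$\Op(\sigma)(y,x)=\chi(\dist(x,y))\,\sigma(x,\xi)\,\tau(y,x)\,,\qquad y=\exp_x(\ep\xi)\,.$$
Say that $A$ is \emph{even} (respectively \emph{odd}) \emph{with symbol} $\sigma$ if
$$A=\Op(\sigma+\ep\sigma_1)+\Ok(\ep^2)\,,$$
where $\sigma$ is even (respectively odd) in $\xi$, $\sigma_1$ has the opposite parity, and neither depends on $\hbar$ or on $L$. There are two rules.
\begin{itemize}
\item[(i)] For $f\in I^k$, multiplying the kernel by $\ep^{-k}f(x,y)$ multiplies the symbol by the $k$-th Taylor term of $f$, and the parity by $(-1)^k$.
\item[(ii)] Under composition the parities multiply, and the symbols compose by
$$(\sigma\sharp\sigma')(\xi)=(2\pi)^{-d}\int e^{\frac i2\om(\eta,\xi)}\sigma(\xi-\eta)\sigma'(\eta)\,d\eta\,.$$
\end{itemize}
Rule (i) is Taylor's formula. For (ii), write the intermediate point as $z=\exp_x(\ep\eta)$. The region $|\xi|+|\eta|>\ep^{-1/2}$ contributes $\Ok(\ep^\infty)$. Elsewhere, in normal coordinates at $x$ and with remainders growing polynomially in $(\xi,\eta)$, we have $d\nu(z)=(2\pi)^{-d}(1+\bigo(\ep^2))d\eta$ and $\ep^{-1}\exp_z^{-1}y=\xi-\eta+\bigo(\ep^2)$. By Stokes' formula,
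\begin{equation}\label{hol}
\tau(y,z)\tau(z,x)=\tau(y,x)\exp\big(\tfrac i2\om(\eta,\xi)+i\ep\kappa_x(\xi,\eta)+\bigo(\ep^2)\big)\,,
\end{equation}
where $\kappa_x$ is a cubic form determined by $\om$ and $g$. The corrections of order $\ep$ come from $\kappa_x$ and from the derivative of $\sigma$ in the base point in the direction $\eta$. Both reverse parity, which proves (ii).

Let $p=e^{-|\xi|^2/4}$ and $\langle\sigma\rangle=(2\pi)^{-d}\int\sigma p\,d\xi$. The map $\sigma\mapsto p\sharp\sigma$ is the Bargmann projector onto holomorphic multiples of $p$, and $\sigma\mapsto\sigma\sharp p$ projects onto antiholomorphic multiples. So $p\sharp\sigma\sharp p$ is a constant multiple of $p$, and evaluation at $0$ gives
\begin{equation}\label{psp}
p\sharp\sigma\sharp p=\langle\sigma\rangle p\,.
\end{equation}

\medskip\noindent{\sc Step 2 (The projector):} The operator $K=\Op(p)$ is self-adjoint with smooth kernel, and $D=K-K^2=\Ok(\ep)$. Its spectral projector for $(\frac12,\infty)$ is
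$$\Pi=\tfrac12+(K-\tfrac12)(1-4D)^{-1/2}=K+(2K-1)D+\Ok(\ep^2)\,,$$
as one sees by summing the binomial series in each weighted norm. So $\Pi$ has finite rank and is even with symbol $p$. Let $H$ be its range, and put
$$T_L(f)=\Pi f\Pi\,.$$
This map has the integral form of Definition \ref{def-q}, with $R(x)=\Pi(x,x)$ and $\cB f(x)=(\Pi f\Pi)(x,x)/R(x)$. Odd functions vanish at $\xi=0$, so (P4) and (P5) hold. Positivity and (P5) imply (P1).

If $A$ is even with symbol $\sigma$, then
$$\Pi A\Pi=T_L(\langle\sigma\rangle)+\Ok(\ep^2)\,.$$
Indeed, by \eqref{psp} the difference is $\ep\Op(\sigma_1)+\Ok(\ep^2)$ with $\sigma_1$ odd. It is unchanged by compression with $\Pi$, and $p\sharp\sigma_1\sharp p=0$. Apply this to
$$T_L(f)T_L(h)-T_L(fh)=\Pi[f,\Pi][h,\Pi]\Pi=-\Pi f(1-\Pi)h\Pi\,.$$
The operator $\ep^{-1}[f,\Pi]$ is odd with symbol $df\cdot p$. So (P3) holds, with $c(f,h)$ bilinear in $df$ and $dh$; only finitely many derivatives of $f,h$ enter the operator norm bound. Evaluating the last expression on the diagonal, and using $p\sharp(dh\cdot p)=\partial h\cdot p$, we find
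$$c(f,h)=-\langle df\cdot\bar\partial h\cdot p\rangle=-\tfrac12g(df,dh)+\tfrac i2\{f,h\}\,.$$
This gives (P2), and shows that the unsharpness metric is $g$. Thus $T_L$ satisfies all the axioms except perhaps surjectivity.

\medskip\noindent{\sc Step 3 (Its ground state bundle):} The \emph{column} of an operator $A$ at $x$ is $A(\cdot,x):L_x\to L^2(M,L)$. Let $e_x$ be the column of $\Pi K$, so that $\|e_x\|=1+\bigo(\ep)$. Recall that $Q(f)=T_L(f+\frac\hbar4\Delta f)$. By the two rules, $\hbar^{-1}Q(q_x)e_x$ is the column of an even operator with symbol $p\sharp(\frac12|\xi|^2p)-\frac d2p=\frac d2p$. By the gap,
\begin{equation}\label{Pe}
\Phi_x:=P_xe_x=e_x+\bigo(\ep)\,.
\end{equation}
As $E$ has rank one by (P4) and Proposition \ref{inter}, $\Phi$ is an isomorphism $L\to E$. By \eqref{KS},
\begin{equation}\label{dPhi}
\nabla_v\Phi=P(\partial_vP)e+P\nabla_ve=\ep^{-1}P\big(i\ep^{-1}Q(h_v)e+\ep\nabla_ve\big)+\bigo(\ep)\,.
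\end{equation}
The first term in the bracket is the column of an odd operator with symbol
$$i\,p\sharp(dh_v\cdot p)=-\tfrac12\big(g(v,\xi)+i\om(v,\xi)\big)p\,.$$
For the second term, we have $\nabla_ve=\Pi\nabla_vK(\cdot,x)$, and $\partial_v\dist(x,y)^2=-2\ep\,g(v,\xi)$. The derivative of $\tau(y,x)$ in $x$ is the integral of the curvature against a Jacobi field along the geodesic. As in \eqref{hol}, it equals
$$i\tau(y,x)\Big(\frac1{2\ep}\om(v,\xi)+\kappa_v(\xi)+\bigo(\ep)\Big)\,,$$
with $\kappa_v$ a quadratic form determined by $\om$ and $g$. So $\ep\nabla_ve$ is the column of an odd operator with symbol $\frac12(g(v,\xi)+i\om(v,\xi))p$.

The two symbols cancel. Hence the bracket in \eqref{dPhi} is $\ep\Op(\sigma_v)(\cdot,x)+\bigo(\ep^2)$ in $L^2$, where $\sigma_v$ depends neither on $\hbar$ nor on $L$. By \eqref{Pe}, $\nabla_v\Phi=(\langle\sigma_v\rangle+\bigo(\ep))\Phi$. Thus $u=\Phi/|\Phi|$ satisfies $\nabla u=(i\theta+\bigo(\ep))u$, where $\theta(v)=\mathrm{Im}\langle\sigma_v\rangle$ is a fixed smooth one-form. Let $\tilde L$ be $L$ with the connection $\nabla-i\theta$. It is admissible, and the ground state bundle of $T_{\tilde L}$ is at distance $\bigo(\ep)$ from $L$.

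\medskip\noindent{\sc Step 4 (Prescribing the metric):} If $G=g$, put $T=T_{\tilde L}$. Otherwise let
$$A=a_G-a_g+\hbar\Delta\,,\qquad\mathcal K=e^{-\hbar A}\,,\qquad T=T_{\tilde L}\circ\mathcal K\,.$$
Since $G\geq g$, the operator $A$ is non-negative, elliptic and in divergence form. So $\mathcal K$ is a symmetric Markov operator with smooth kernel.

The semigroup $e^{-tA}$, $t\leq1$, is bounded on each Sobolev space uniformly in $\hbar$. Indeed, for $S=(1+\Delta)^k$ and $f_t=e^{-tA}f$,
$$\frac d{dt}\|Sf_t\|^2=-2\langle ASf_t,Sf_t\rangle-\langle[S,[S,A]]f_t,f_t\rangle\leq C\|Sf_t\|^2\,,$$
because the double commutator has order at most $4k$ and does not depend on $\hbar$. Hence $\mathcal Kf=f-\hbar(a_G-a_g)f+\bigo(\hbar^2)$ in every $C^k$, and
$$T(f+\hbar a_Gf)=T_{\tilde L}(f+\hbar a_gf)+\bigo(\hbar^2)\,.$$
This gives (P1)--(P3) with unsharpness metric $G$. By Lemma \ref{conv}, the ground state bundle moves by $\bigo(\hbar)$. The new trace density is $\mathcal KR$, and the new Berezin transform is $f\mapsto\mathcal K(R\,\cB\mathcal Kf)/\mathcal KR$. As $\mathcal K$ contracts the uniform norm, (P4) and (P5) persist.

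\medskip\noindent{\sc Step 5 (Surjectivity):} Let $A_i$ be a basis of the traceless Hermitian operators on $H$. Choose linearly independent smooth real functions $\phi_i$ of mean zero with $\|\sum\phi_iA_i\|\leq1$. Then
$$T^\circ(f)=\mu(M)^{-1}\int f\,\big(1+\textstyle\sum\phi_iA_i\big)\,d\mu$$
is positive, unital and surjective, with trace density $\dim H/\nu(M)$. The map $(1-t)T+tT^\circ$ is surjective for all but finitely many $t$. Choose such a $t\in(0,\hbar^2)$. This changes $T$, $R$ and $\cB$ by $\bigo(\hbar^2)$, and moves the ground state bundle by $\bigo(\hbar)$. The result is $T^{L,G}$. \qed

\section{The exponent $3/2$ is optimal}\label{sec-sharp}

We prove (V). By Step 5 above, we may work with the maps $T_L$ and ignore surjectivity. Let $T=T_L$, and put
$$\lambda=\ep^{s-1/2}\,,\qquad\gamma=\hbar\lambda\,,\qquad\text{so that}\quad\hbar^{1+s}=\gamma\ep\lambda\,.$$
Choose $x_0,x_1\in M$ with $|x_1-x_0|=\ep/\lambda$. We will couple these two points, which are far apart on the scale $\ep$, by tilting $H$ inside $L^2(M,L)$.

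Call a section \emph{concentrated at $x$} if it is $\bigo((1+\dist(x,\cdot)/\ep)^{-n})$ for every $n$. This property is preserved by $\Pi$ and by multiplication by $\ep^{-1}(f-f(x))$. Sections concentrated at $x_0$ and at $x_1$ have pointwise product $\bigo(\ep^\infty)$. Let $e_0,e_1\in H$ be unit vectors in the ranges of $e_{x_0},e_{x_1}$. They are concentrated at $x_0,x_1$.

\medskip\noindent{\sc Step 1 (The perturbation):} Choose a unit vector $v\in T_{x_0}M$ orthogonal in $\R^m$ to $x_1-x_0$. The function $\zeta(y)=\langle v,y-x_0\rangle$ vanishes at both points. By (P3), $\|(1-\Pi)\zeta e_0\|^2=\hbar/2+o(\hbar)$. Let $n$ be the normalization of $(1-\Pi)\zeta e_0$. It is concentrated at $x_0$, and
\begin{equation}\label{zn}
\langle\zeta n,e_0\rangle=\ep/\sqrt2+o(\ep)\,.
\end{equation}
Let $W:H\to L^2(M,L)$ be the isometry which is the identity on $e_1^\perp$ and sends $e_1$ to $\sqrt{1-\gamma^2}\,e_1+\gamma n$. Put $T'(f)=W^*fW$. For real $f$,
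\begin{equation}\label{pert}
\cE(f):=T'(f)-T(f)=\gamma\ep\,(\phi_f\otimes e_1^*+e_1\otimes\phi_f^*)+\bigo(\gamma^2)\,,
\end{equation}
where $\phi_f=\ep^{-1}\Pi(f-f(x_0))n$ is concentrated at $x_0$.

Let $f,h$ vanish at $x_0$. Then $\phi_{fh}=\bigo(\ep)$, $T(f)\phi_h=\bigo(\ep)$ and $T(f)e_1=\bigo(\ep/\lambda)$. So $\cE(fh)$ and $T(f)\cE(h)$ are $\bigo(\hbar^2)$, while $\cE(f)=\bigo(\ep^3)$. Since $\cE(1)=0$, it follows that $T'$ satisfies (P1)--(P3) with the same $c$. The trace density is $R'=R-|e_1|^2+|We_1|^2=R+\bigo(\gamma^2)$. The columns of $WW^*$ and $\Pi$ differ by $\bigo(\gamma)$ in $L^2$, so $\cB'=\cB+\bigo(\hbar)$. Thus (P4) and (P5) hold.

\medskip\noindent{\sc Step 2 (The bundles are close):} Let $\Omega=(N_x+1)^{-1/2}$. If $\phi\in H$ is concentrated at $x_i$, the identity $\ep^{-1}(x_i-x)_j\phi=Y_{j,x}\phi-Y_{j,x_i}\phi$ gives
$$\|\Omega\phi\|\leq C(1+|x-x_i|/\ep)^{-1}\,.$$
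Every $x$ is at distance at least $\ep/2\lambda$ from $x_0$ or from $x_1$. So by \eqref{pert}, $D_j=Y'_j-Y_j$ satisfies $\Omega D_j\Omega=\bigo(\gamma\lambda)$. By \eqref{ell} and $D_j=\bigo(1)$, the operators $\Omega^{-1}(z-N)^{-1}$ and $\Omega^{-1}Y_j(z-N)^{-1}$ are bounded on the contour in \eqref{res}. The same holds with $N',Y'_j$ in place of $N,Y_j$. Hence $P'-P=\bigo(\gamma\lambda)$, and Lemma \ref{conv} gives $\dist(E,E')=\bigo(\gamma\lambda/\ep)=\bigo(\hbar^s)$.

\medskip\noindent{\sc Step 3 (Non-equivalence):} Let $T''=T_{L''}$ for any admissible $L''$, and define $e_0''\in H''$ as above. Suppose that unitaries $V:H\to H''$ satisfy $T''(f)V-VT'(f)=\bigo(\gamma\ep\lambda)$. Then $T''(f)V-VT(f)=\bigo(\gamma\ep)$. By Lemma \ref{conv} and \eqref{Pe}, $V^*e_0''$ equals $e_0$ up to a phase and $\bigo(\ep)$. Consider
$$\mathcal M=\big\langle(T''(\zeta)V-VT(\zeta))e_1,\,e_0''\big\rangle=\langle\cE(\zeta)e_1,V^*e_0''\rangle+\bigo(\gamma\ep\lambda)\,.$$
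By \eqref{pert} and \eqref{zn}, $|\mathcal M|=\gamma\ep/\sqrt2+o(\gamma\ep)$.

On the other hand, let $\phi\in H$ be concentrated at $x_1$, and $\phi''\in H''$ at $x_0$. Put
$$f_0(y)=\frac{\langle x_1-x_0,y-x_0\rangle}{|x_1-x_0|^2}\,,\qquad X=T(f_0)\,,\qquad X''=T''(f_0)\,.$$
Then $X''V-VX=\bigo(\gamma\lambda)$. Also $(X-1)^k\phi$ and $(X'')^k\phi''$ are $\bigo(\lambda^k)$ for every $k$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $1$ and to $0$ near $0$. Writing $\chi$ as a Fourier integral, we get
$$\langle V\phi,\phi''\rangle=\big\langle(V\chi(X)-\chi(X'')V)\phi,\phi''\big\rangle+\bigo(\ep^\infty)=\bigo(\gamma\lambda)\,.$$
Since $\zeta$ vanishes at both points, $\ep^{-1}T(\zeta)e_1$ is concentrated at $x_1$, and $\ep^{-1}T''(\zeta)e_0''$ at $x_0$. Therefore $\mathcal M=\bigo(\gamma\ep\lambda)$. As $\lambda\to0$, this is a contradiction. \qed

\section{Discussion and questions}\label{sec-disc}

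\subsection{K\"ahler quantizations and torsion}

Let $(M,\om,J)$ be K\"ahler, with a holomorphic prequantum line bundle $L$. The standard quantization on $H^0(M,L^k)$, with $\hbar=1/k$, is regular and has $G=g$. Its Berezin transform satisfies $\cB f=f-\frac\hbar2\Delta f+\bigo(\hbar^2)$; see \cite{BMS,Sch,KS} and \cite[Sections 3 and 4]{IKP1}. Hence
$$\tr(F_xN_x)=\hbar^{-1}\cB\big(q_x+\tfrac\hbar4\Delta q_x\big)(x)+\bigo(\hbar)=\tfrac d2+\bigo(\hbar)\,.$$
By the gap, $F_x=P_x+o(1)$. The ranges of the coherent state projectors $F_x$ form a bundle isomorphic to $L^k$, so $c_1(E_{1/k})=k\,c_1(L)$.

It was asked in \cite[Section 8.3]{IKP1} whether prequantum bundles whose Chern classes differ by torsion give equivalent quantizations. By (II) they do not, even to order $1$, although the dimensions agree for large $k$ by Riemann-Roch. An example is given by $L$ and $L\otimes K_M$ on an Enriques surface.

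This also disproves \cite[Conjecture 1.10]{IKP2}, which predicts that geometric quantizations on Hilbert spaces of equal dimensions are semi-classically equivalent. Under the dimension bound of Remark \ref{nonpos}, the correct statement is (II), with the Chern class in place of the dimension. The conjecture survives in the following case, which includes all closed surfaces and all $\C P^d$. For $S^2$ and $\mathbb T^2$ with regular quantizations it is the main application in \cite{IKP2}.

\begin{cor}
Let $(M,\om)$ be K\"ahler with $H^2(M,\Z)\cong\Z$. Two quantizations with $\dim H=\dim H'$ and $\limsup\dim H/\nu(M)<2$ are equivalent to order $1$.
\end{cor}

\begin{proof}
After rescaling $\om$ and $\hbar$, the class $[\om]/2\pi=c_1(L)$ generates $H^2(M,\Z)$. By Remark \ref{nonpos}, $c_1(E_\hbar)=k_\hbar c_1(L)$ with $k_\hbar=1/\hbar+\bigo(1)$. Since $1/k_\hbar=\hbar+\bigo(\hbar^2)$, the K\"ahler quantization at level $k_\hbar$ is a quantization with parameter $\hbar$. By (II) it is equivalent to $T$ to order $1$, so $\dim H=\dim H^0(M,L^{k_\hbar})$. This dimension is strictly increasing in $k$ for large $k$. Hence $k_\hbar=k'_\hbar$, and (II) applies again.
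\end{proof}

\subsection{The Rawnsley form}

When $R=1+\hbar r+\bigo(\hbar^2)$, the form $r\mu$ is called the Rawnsley form in \cite{IKP1}. Question 8.3 there asks whether the dimension, the unsharpness metric and the Rawnsley form determine a quantization to order $2$. The answer is negative already for the sphere.

Take the round sphere of area $2\pi$, with $\hbar=1/k$, and let $L$ have degree $k$ and the invariant connection. The projector $\Pi$ of Section \ref{sec-ex} is $SU(2)$-invariant, so $R=\dim H/k$, and $\dim H-k$ is bounded. Restrict to an infinite set of $k$ on which this difference is constant. Then $T_L$ and the map $T'$ of Section \ref{sec-sharp}, once made surjective, share all three invariants, but are not equivalent to order $2$.

\subsection{What remains open}

Item (V) shows that, under (P1)--(P5) alone, the pair $(G,E)$ cannot classify quantizations beyond order $3/2$. We do not describe the additional invariants. For regular quantizations, $(G,E)$ is a complete invariant to order $2$, but we have not determined its range, since the quantizations of Section \ref{sec-ex} need not be regular.

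\begin{question}
Which admissible families of line bundles, up to $\dist=\bigo(\hbar)$, are ground state bundles of regular Berezin-Toeplitz quantizations?
\end{question}

\end{document}
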